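# Rigidly breaking potential flows are convex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Pego conjectured that a locally Lipschitz potential $\varphi$ that is locally affine almost everywhere must be convex if $x\mapsto x+t\nabla\varphi(x)$ is injective for small $t>0$. We prove the conjecture in every dimension, for $W^{1,1}_{\rm loc}$ potentials, using only a sequence of times tending to zero. This removes the $BV$ hypothesis from a theorem of Bianchini and Talamini. We also characterize convexity of arbitrary Sobolev potentials by absence of compression, and compute the exact rate at which the pieces of a non-convex potential overlap. Finally, we show that for $C^1$ potentials injectivity at a single time suffices, which answers a second question of Liu and Pego.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be open and let $\lambda$ be Lebesgue measure. For a potential $\varphi$ on $\Omega$ put
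$$v=\nabla\varphi,\qquad X_t(x)=x+tv(x).$$
Following Liu and Pego [LP], we call $\varphi$ *locally affine a.e.* if the open set $A$ of points near which $\varphi$ is affine has full measure. Then $X_t$ translates each component of $A$ rigidly. If $\Omega$ and $\varphi$ are convex, monotonicity of $v$ gives
$$|X_t(x)-X_t(y)|\ge|x-y|\qquad(t\ge0) \tag{1.1}$$
at points of differentiability, so the pieces never collide. The question is whether the converse holds.

### Previous results

Let $\Omega$ be bounded and convex, and let $\varphi$ be continuous and locally affine a.e. The main theorem of Liu and Pego [LP, Theorem 1.4] deduces convexity from injectivity of $X_t$ on $A$ for all small $t>0$ in three cases: $d=1$; $A$ has finitely many components; $\varphi\in C^1$. They conjectured that a mild assumption such as local Lipschitz continuity suffices in general [LP, Remark 1.6]. They also suspected that, for $C^1$ potentials, injectivity at any one time suffices [LP, Remark 5.3].

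The strongest later result I know is due to Bianchini and Talamini [BT]. In their terminology, a measurable map $F:\Omega\to\mathbb R^d$ is

- *expanding* if $F_\#(\lambda|_\Omega)\le\lambda$;
- *measure preserving* if there is a set $\Omega'\subset\Omega$ of full measure such that, for every measurable $S\subset\Omega'$, the set $F(S)$ is measurable and $F_\#(\lambda|_S)=\lambda|_{F(S)}$.

Measure preserving maps are expanding. For $\varphi\in W^{1,1}(\Omega)$, they prove that $\varphi$ is subharmonic if $X_t$ is expanding for a.e. $t>0$. They prove that $\varphi$ is locally convex if $X_t$ is measure preserving for a.e. $t>0$ **and** $v\in BV_{\rm loc}$. They expect the $BV$ hypothesis to be unnecessary, and describe the problem without it as "almost completely open".

### New results

Sobolev functions are identified when they agree a.e. We call $v$ *countably valued* if $\Omega$ is, up to a null set, a countable disjoint union of measurable sets $A_i$ on which $v$ equals a constant $v_i$. The $A_i$ need not be open. If $v$ is countably valued and $X_t$ is injective on a set of full measure, then $X_t$ is measure preserving.

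**Theorem A.** *Let $\varphi\in W^{1,1}_{\rm loc}(\Omega)$. If $X_{t_k}$ is measure preserving for some sequence $t_k\downarrow0$, then $\varphi$ is locally convex.*

*In particular, if $\Omega$ is convex and $\varphi\in W^{1,1}_{\rm loc}(\Omega)$ is locally affine a.e., the following are equivalent:*

1. *$\varphi$ is convex;*
2. *$X_t$ is injective on $A$ for every $t>0$;*
3. *$X_{t_k}$ is injective on $A$ for some sequence $t_k\downarrow0$.*

This proves both the Liu–Pego conjecture and the stronger statement expected in [BT]. Consequently, the classification by mass–velocity data in [LP, Theorem 1.1] covers all rigidly breaking flows of a bounded convex domain with a $W^{1,1}_{\rm loc}$ potential.

The next theorem assumes only that mass is never compressed.

**Theorem B.** *Let $\varphi\in W^{1,1}_{\rm loc}(\Omega)$ and $0<T\le\infty$. If $X_t$ is expanding for a dense set of $t\in(0,T)$, then $\varphi+|x|^2/(2T)$ is locally convex, where $1/\infty=0$. In particular, if $\Omega$ is convex, then $\varphi$ is convex if and only if $X_t$ is expanding for all $t>0$.*

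For an open set $U\Subset\Omega$, define the *overlap*
$$\mathcal O_t(U)=\big((X_t)_\#(\lambda|_U)-\lambda\big)^+(\mathbb R^d).$$
If $v$ is countably valued, the push-forward has the integer-valued density $\sum_i\mathbf 1_{(A_i\cap U)+tv_i}$. The overlap is then the volume lost in collisions:
$$\mathcal O_t(U)=\lambda(U)-\lambda\Big(\bigcup_i\big((A_i\cap U)+tv_i\big)\Big).$$

**Theorem C.** *Let $\varphi\in W^{1,1}_{\rm loc}(\Omega)$ have countably valued gradient, and let $U\Subset\Omega$ be open.*

*(a) If $v\notin BV_{\rm loc}(U)$, then $\mathcal O_t(U)/t\to\infty$ as $t\downarrow0$.*

*(b) If $v\in BV_{\rm loc}(\Omega)$, then $D^2\varphi=(n\otimes n)\,\Delta\varphi$ for a Borel unit vector field $n$, and*
$$(\Delta\varphi)^-(U)\le\liminf_{t\downarrow0}\frac{\mathcal O_t(U)}t\le\limsup_{t\downarrow0}\frac{\mathcal O_t(U)}t\le(\Delta\varphi)^-(\overline U).$$

*(c) If $\liminf_{t\downarrow0}\mathcal O_t(U)/t=0$, then $\varphi$ is locally convex in $U$.*

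Thus in (b) the collision rate equals the mass in $U$ of the negative part of the Hessian, whenever that measure does not charge $\partial U$.

**Theorem D.** *Let $\varphi\in C^1(\Omega)$ be locally affine a.e. If $X_t$ is injective on $A$ for a single $t>0$, then $\varphi$ is locally convex.*

### Sharpness

*Regularity.* Let $c$ be the Cantor function and $\varphi(x)=c(x_1)$ on $(0,1)^d$. This function is Hölder continuous, of bounded variation, locally affine a.e., and not convex. Its classical gradient vanishes on $A$, so $X_t$ is the identity there. Hence $W^{1,1}_{\rm loc}$ cannot be replaced by continuity or by $BV$ in Theorem A. The example also shows that the case $d=1$ of [LP, Theorem 1.4] must be read with $\varphi$ locally absolutely continuous.

*Times.* Let $\varphi=-|x_1|$ on $(-a,a)^d$. Then $X_t$ is injective on $A$ for all $t\ge a$. So the times in Theorem A must accumulate at $0$, and $C^1$ cannot be replaced by Lipschitz in Theorem D.

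*The constant in Theorem B.* If $d\ge2$, $M>1$ and $\varphi=\frac12(Mx_2^2-x_1^2)$, then $X_t$ is expanding for $0<t\le1-1/M$. Letting $M\to\infty$ shows that the coefficient $1/(2T)$ is optimal.

### Method

As in [BT], a first variation gives subharmonicity, and Alberti's rank-one theorem gives convexity once $v\in BV_{\rm loc}$ is known. The difficulty is that the gradient of a subharmonic function need not be $BV$: singular integral theory gives only a weak-$L^1$ bound on its difference quotients.

The new step is Theorem 2.2, which shows that this weak bound is enough when the pointwise Hessian is integrable. A Lipschitz truncation at level $s$, in the manner of [AF], changes $v$ on a set of measure $O(1/s)$ and has gradient $O(s)$ there. The truncations therefore have uniformly bounded variation.

Theorem D has a separate, variational proof. Throughout, matrices carry the Frobenius norm.

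## 2. From a measure Laplacian to a measure Hessian

We use two results of Ambrosio, Ponce and Rodiac [APR, Theorems 1.1 and 1.2], which build on work of Calderón–Zygmund and Hajłasz [H]. Let $d\ge2$.

**(F1)** If $\varphi\in L^1_{\rm loc}(\Omega)$ and $\Delta\varphi$ is a locally finite signed measure, then $\nabla\varphi$ is approximately differentiable a.e. The trace of its approximate gradient is the density of the absolutely continuous part of $\Delta\varphi$.

**(F2)** Let $k\in C^2(\mathbb R^d\setminus\{0\})$ satisfy $|k(x)|\le C|x|^{1-d}$ and $|D^2k(x)|\le C|x|^{-1-d}$. For every finite signed measure $\mu$ there is a measurable $g\ge0$ such that $\lambda\{g>s\}\le C_k|\mu|(\mathbb R^d)/s$ for all $s>0$, and
$$|k*\mu(x)-k*\mu(y)|\le(g(x)+g(y))|x-y|$$
for all $x,y$ outside a null set. The approximate gradient of $k*\mu$ exists and is bounded by $2g$ a.e.

We also use two standard facts about a map $v\in BV_{\rm loc}(\Omega;\mathbb R^d)$.

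**(F3)** The absolutely continuous part of $Dv$ has the approximate gradient of $v$ as its density [AFP, Theorem 3.83]. The singular part is $D^sv=M|D^sv|$, where $M$ has rank one $|D^sv|$-a.e. (Alberti [Al]).

**Lemma 2.1.** *Let $\varphi\in W^{1,1}_{\rm loc}(\Omega)$, and suppose $\Delta\varphi$ is a locally finite signed measure. Let $H$ be the approximate gradient of $v$.*

*(i) For every ball $B\Subset\Omega$ there are a constant $C_B$ and measurable sets $E_s\subset B$, increasing in $s>0$, such that $v$ is $2s$-Lipschitz on $E_s$ and $\lambda(B\setminus E_s)\le C_B/s$.*

*(ii) $H$ is symmetric a.e., and $\operatorname{tr}H\in L^1_{\rm loc}(\Omega)$.*

*Proof.* If $d=1$, then $v\in BV_{\rm loc}$ and the assertions are standard. Let $d\ge2$.

Choose a ball $B_1$ with $B\Subset B_1\Subset\Omega$. Let $\mu$ be the restriction of $\Delta\varphi$ to $B_1$, and let $\Gamma$ be the fundamental solution of $\Delta$. By Weyl's lemma, $\varphi-\Gamma*\mu$ is harmonic in $B_1$, so $v-\nabla\Gamma*\mu$ is Lipschitz on $B$.

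Apply (F2) to each component of $\nabla\Gamma$, and add the resulting functions and a constant. This gives $g:B\to[0,\infty]$ with $\lambda\{g>s\}\le C_B/s$ and
$$|v(x)-v(y)|\le(g(x)+g(y))|x-y|\qquad(x\ne y\text{ in }B),$$
where we set $g=\infty$ on the exceptional null set. Taking $E_s=\{g\le s\}$ proves (i).

The statement about the trace follows from (F1). For symmetry, let $\mathcal A(\mu)$ be the antisymmetric part of the approximate gradient of $\nabla\Gamma*\mu$. It is linear in $\mu$, and (F2) gives
$$\lambda\{|\mathcal A(\mu)|>s\}\le C|\mu|(\mathbb R^d)/s.$$
If $\mu$ has a $C_c^\infty$ density, or is supported on a compact null set, then $\Gamma*\mu$ is smooth off a closed null set, and $\mathcal A(\mu)=0$ a.e. Sums of such measures are dense in total variation among finite measures. Hence $\mathcal A(\mu)=0$ a.e. for every $\mu$. ∎

**Theorem 2.2.** *In the setting of Lemma 2.1, suppose $H\ge-hI$ a.e. for some $h\in L^1_{\rm loc}(\Omega)$. Then $v\in BV_{\rm loc}(\Omega)$, and*
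$$D^2\varphi=H\lambda+(n\otimes n)(\Delta\varphi)^s \tag{2.1}$$
*for a Borel unit vector field $n$. In particular, a subharmonic function with $H\ge0$ a.e. is locally convex.*

For $d=2$ and gradients taking finitely many values, the last assertion goes back to Bergkvist and Rullgård [BR].

*Proof.* The matrix $H+hI$ is symmetric and nonnegative, so $|H+hI|\le\operatorname{tr}H+dh$. Hence $H\in L^1_{\rm loc}$.

Fix a ball $B\Subset\Omega$. By Kirszbraun's theorem, $v|_{E_s}$ has a $2s$-Lipschitz extension $v^{(s)}:\mathbb R^d\to\mathbb R^d$. Approximate gradients of two maps agree a.e. on the set where the maps agree, so $\nabla v^{(s)}=H$ a.e. on $E_s$. Therefore
$$\int_B|\nabla v^{(s)}|\le\int_{E_s}|H|+2\sqrt d\,s\,\lambda(B\setminus E_s)\le\int_B|H|+2\sqrt d\,C_B. \tag{2.2}$$
The right side does not depend on $s$.

Fix $s_0$ with $\lambda(E_{s_0})>0$, and let $a_s$ be the mean of $v^{(s)}$ over $B$. By (2.2) and Poincaré's inequality, $v^{(s)}-a_s$ is bounded in $L^1(B)$. For $s\ge s_0$ we have $v^{(s)}=v$ on $E_{s_0}$, so $a_s$ is bounded too. Thus $(v^{(s)})_{s\ge s_0}$ is bounded in $W^{1,1}(B)$. It converges to $v$ a.e. as $s\to\infty$, so $BV$ compactness gives $v\in BV(B)$.

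Now apply (F3). Since $Dv=D^2\varphi$ is symmetric, $M$ is symmetric, of rank one and of norm one. So $M=\pm n\otimes n$ with $|n|=1$, and the sign is $\operatorname{tr}M$. As $(\Delta\varphi)^s=(\operatorname{tr}M)|D^sv|$, this gives (2.1).

If $\Delta\varphi\ge0$ and $H\ge0$, then (2.1) shows $D^2\varphi\ge0$, so $\varphi$ is locally convex. ∎

## 3. Proofs of Theorems A and B

For an open set $U\Subset\Omega$, write
$$\rho_t=(X_t)_\#(\lambda|_U),\qquad\sigma_t=t^{-1}(\rho_t-\lambda)^+, \tag{3.1}$$
so that $\sigma_t(\mathbb R^d)=\mathcal O_t(U)/t$. The next lemma is a quantitative form of the subharmonicity argument in [BT].

**Lemma 3.1.** *Let $\varphi\in W^{1,1}_{\rm loc}(\Omega)$ and suppose $\ell=\liminf_{t\downarrow0}\mathcal O_t(U)/t$ is finite. Then $\Delta\varphi$ is a locally finite signed measure in $U$, and $(\Delta\varphi)^-(U)\le\ell$.*

*Proof.* Along a suitable sequence $t\downarrow0$, the measures $\sigma_t$ converge weakly-$*$ to a measure $\sigma\ge0$ of mass at most $\ell$. For $0\le\zeta\in C_c^\infty(U)$,
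$$\int_U\frac{\zeta(x+tv(x))-\zeta(x)}t\,dx=\frac1t\int\zeta\,d(\rho_t-\lambda)\le\int\zeta\,d\sigma_t.$$
The integrand on the left is dominated by $\|\nabla\zeta\|_\infty|v|\in L^1(U)$. In the limit we get $\int\nabla\zeta\cdot v\le\int\zeta\,d\sigma$. So $\Delta\varphi+\sigma$ is a nonnegative distribution in $U$, hence a measure, and $(\Delta\varphi)^-\le\sigma$ in $U$. ∎

**Lemma 3.2.** *In the setting of Lemma 2.1, fix $t>0$. If $X_t$ is expanding, then $|\det(I+tH)|\ge1$ a.e. If $X_t$ is measure preserving, then $|\det(I+tH)|=1$ a.e.*

*Proof.* By Lemma 2.1(i), almost all of $\Omega$ is covered by countably many bounded Borel sets on each of which $X_t$ agrees with a Lipschitz map whose gradient there is $I+tH$. By [F, 3.2.2], these sets can be subdivided into countably many Borel sets $S_j$ such that, on each, either $\det(I+tH)$ vanishes or $X_t$ is injective. In both cases the area formula [F, 3.2.3] gives
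$$\lambda(X_t(S))=\int_S|\det(I+tH)|\qquad\text{for compact }S\subset S_j.$$
If $X_t$ is expanding, then $\lambda(S)\le\lambda(X_t^{-1}(X_t(S)))\le\lambda(X_t(S))$. If $X_t$ is measure preserving, then $\lambda(X_t(S))=\lambda(S)$ whenever also $S\subset\Omega'$. Both claims follow by inner regularity. ∎

**Proof of Theorem A.** Each $X_{t_k}$ is expanding, so $\mathcal O_{t_k}(U)=0$ for every open $U\Subset\Omega$. Lemma 3.1 gives $\Delta\varphi\ge0$.

By Lemma 3.2, for a.e. $x$ the polynomial $t\mapsto\det(I+tH(x))^2$ equals $1$ at every $t_k$, and hence identically. So all eigenvalues of $H(x)$ vanish. Since $H(x)$ is symmetric, $H(x)=0$. By Theorem 2.2, $\varphi$ is locally convex.

This also proves (3)⇒(1). The implication (1)⇒(2) is (1.1), and (2)⇒(3) is trivial. ∎

**Proof of Theorem B.** Again Lemma 3.1 gives $\Delta\varphi\ge0$. Apply Lemma 3.2 at a countable dense set of times. By continuity in $t$, for a.e. $x$,
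$$|\det(I+tH(x))|\ge1\qquad\text{for all }t\in(0,T).$$
An eigenvalue $\kappa<-1/T$ of $H(x)$ would make this determinant vanish at $t=-1/\kappa\in(0,T)$. Hence $H+I/T\ge0$ a.e. Now apply Theorem 2.2 to the subharmonic function $\varphi+|x|^2/(2T)$.

Conversely, let $\Omega$ and $\varphi$ be convex. By (1.1), the restriction of $X_t$ to a set of full measure has a $1$-Lipschitz inverse. Such a map does not increase Lebesgue measure, so $X_t$ is expanding. ∎

## 4. The collision rate: proof of Theorem C

If $v$ is countably valued, its approximate gradient vanishes a.e. by the Lebesgue density theorem. Thus (a), (c), the formula for $D^2\varphi$ and the lower bound in (b) all follow from Lemma 3.1 and Theorem 2.2.

It remains to prove the upper bound in (b). We use an estimate that treats one direction differently from the others and then optimize the direction pointwise. This use of the rank-one theorem is in the spirit of Ambrosio [Am].

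Let $v\in BV_{\rm loc}(\Omega;\mathbb R^d)$. For a unit vector $e$ and $0<\delta<1$, set $P_e=I-e\otimes e$ and
$$\nu_{e,\delta}=(e\cdot Dv\,e)^-+C_0\delta\,|Dv|+C_0\delta^{-1}|P_eDv|,$$
where $C_0$ is a sufficiently large constant. In this section $C_0$ and $C$ depend only on $d$.

**Lemma 4.1.** *Let $B'\Subset B\Subset\Omega$ be open balls, and let $0<\sqrt d\,\varepsilon<\operatorname{dist}(B',\partial B)$. For every $t>0$ and every $\zeta\in C_c(B')$ with $0\le\zeta\le1$,*
$$\frac1t\Big(\int_B\zeta(X_t)-\int\zeta\Big)\le\nu_{e,\delta}(\overline B)+\frac2\varepsilon\int_B\Big(|v|-\frac\varepsilon{2t}\Big)^+.$$

*Proof.* Rotate so that $e=e_1$. First let $w=(w_1,w')$ be a smooth map near $\overline B$, with values in $\mathbb R\times\mathbb R^{d-1}$.

Let $g$ be the Hardy–Littlewood maximal function of $\mathbf 1_B|\nabla w'|$. For $x,y\in B$ we have the standard inequality
$$|w'(x)-w'(y)|\le C(g(x)+g(y))|x-y|.$$
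By the weak $(1,1)$ bound for $g$ and Kirszbraun's theorem, there is a $\delta$-Lipschitz map $\tilde w$ with
$$\lambda(B\cap\{\tilde w\ne w'\})\le\frac C\delta\int_B|\nabla w'|,\qquad\text{and hence}\qquad\int_B|\nabla\tilde w|\le C\int_B|\nabla w'|. \tag{4.1}$$

Let $u=(u_1,u')$ be obtained from $(w_1,\tilde w)$ by truncating each component to $[-\varepsilon,\varepsilon]$. The map $F(x)=x+u(x)$ is Lipschitz on $\overline B$ and moves points by at most $\sqrt d\,\varepsilon$. By homotopy to the identity, it has degree $1$ over every point of $B'$. Therefore
$$\int_B\zeta(F)\det\nabla F=\int\zeta. \tag{4.2}$$

Each monomial in $\det(I+\nabla u)-1-\partial_1u_1$ contains at least one entry of $\nabla u'$ and at most one entry of $\nabla u_1$. Since $|\nabla u'|\le|\nabla\tilde w|\le C\delta$, it follows that a.e. in $B$
$$1-\det\nabla F\le(\partial_1w_1)^-+C|\nabla\tilde w|+C\delta|\nabla w_1|.$$
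Multiply by $\zeta(F)\in[0,1]$, integrate, and use (4.1) and (4.2). In $B$ we have $u=w$ outside $\{\tilde w\ne w'\}\cup\{|w|>\varepsilon\}$. We obtain
$$\int_B\zeta(x+w)\,dx-\int\zeta\le\int_B\Big((\partial_1w_1)^-+C\delta|\nabla w|+\frac C\delta|\nabla w'|\Big)+\frac2\varepsilon\int_B\Big(|w|-\frac\varepsilon2\Big)^+.$$

Apply this with $w$ a mollification of $tv$, and let the mollification radius tend to $0$. The upper limit of the first integral on the right is at most $t\,\nu_{e,\delta}(\overline B)$. The other terms converge because $w\to tv$ in $L^1(B)$. ∎

**Proof of the upper bound.** Use the notation (3.1). Since $v\in L^1(U)$,
$$\lambda(U\cap\{t|v|>\varepsilon\})=o(t)\qquad\text{for each }\varepsilon>0. \tag{4.3}$$
In the setting of Lemma 4.1, a point of $U\setminus B$ can be mapped into $B'$ only if $t|v|>\varepsilon$ there. Taking the supremum over $\zeta$ therefore gives
$$\limsup_{t\downarrow0}\sigma_t(B')\le\nu_{e,\delta}(\overline B). \tag{4.4}$$

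By (4.3), the $\sigma_t$-mass outside any neighbourhood of $\overline U$ tends to $0$. Covering $\overline U$ by finitely many balls $B'$ shows that the total mass stays bounded. Along a suitable sequence $t\downarrow0$, the measures $\sigma_t$ thus converge weakly-$*$ to a measure $\sigma$ supported in $\overline U$, with
$$\sigma(\overline U)=\limsup_{t\downarrow0}\mathcal O_t(U)/t.$$

By (4.4), $\sigma(B')\le\nu_{e,\delta}(\overline B)$. Shrinking $B'$ and $B$ to a common closed ball shows that $\sigma(Q)\le\nu_{e,\delta}(Q)$ for every closed ball $Q\subset\Omega$. The Vitali–Besicovitch covering theorem then gives $\sigma\le\nu_{e,\delta}$ as measures.

Write $Dv=M|Dv|$, where $M=\pm n\otimes n$. We have shown that $\sigma=f|Dv|$ with
$$f\le(e\cdot Me)^-+C_0\delta+C_0\delta^{-1}|P_eM|\qquad|Dv|\text{-a.e.}$$
Outside one null set, this holds for a countable dense set of pairs $(e,\delta)$, and so by continuity for all pairs. At such a point $x$ choose $e=n(x)$, so that $P_eM(x)=0$, and let $\delta\to0$. This gives $f\le(\operatorname{tr}M)^-$, that is, $\sigma\le(\Delta\varphi)^-$. Evaluating on $\overline U$ completes the proof. ∎

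## 5. One time suffices: proof of Theorem D

Replacing $\varphi$ by $t\varphi$, we may assume $t=1$. Put
$$\psi=\tfrac12|x|^2+\varphi,\qquad X=\nabla\psi,\qquad f_q(x)=\psi(x)-q\cdot x.$$
Let $\Omega_+\supset A$ be the open set of points near which $\psi$ is convex. In $\Omega_+$, the Hessian $D^2\psi$ is a nonnegative measure that equals $I\lambda$ on $A$. Since $A$ has full measure, $D^2\varphi$ is the restriction of $D^2\psi$ to the complement of $A$. So $\varphi$ is locally convex in $\Omega_+$; this observation is due to McCann (see [LP, Theorem 1.3]). We must show that $\Omega_+=\Omega$.

### Step 1. The inverse map

As in the proof of [LP, Proposition 5.1],
$$z\in A,\quad y\in\Omega,\quad X(y)=X(z)\quad\Longrightarrow\quad y=z. \tag{5.1}$$
Indeed, suppose $y\ne z$. The map $X$ translates a small ball in $A$ about $z$ onto a neighbourhood of $X(z)$. By continuity and density, some point of $A$ near $y$, outside that ball, is also mapped into this neighbourhood. This contradicts injectivity on $A$.

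Call a nonempty compact set $K\subset\Omega$ a *trap for $q$* if all minimizers of $f_q$ on $K$ lie in the interior of $K$. We claim that
$$K\text{ is a trap for }q\quad\Longrightarrow\quad\emptyset\ne X^{-1}(q)\subset K\cap\Omega_+. \tag{5.2}$$

An interior minimizer solves $X=q$, so $X^{-1}(q)\ne\emptyset$. By compactness, $K$ is a trap for every point of some open ball $Q$ about $q$. Let $O=X^{-1}(Q)$. If $z\in A\cap O$, then (5.1) shows that $z$ is the minimizer of $f_{X(z)}$ on $K$. That is,
$$z\in K\qquad\text{and}\qquad\psi(x)\ge\psi(z)+X(z)\cdot(x-z)\quad\text{for all }x\in K.$$
By density, this holds for all $z\in O$. So $O\subset K$ and $\psi$ is locally convex in $O$, which proves (5.2).

Let $G=X(\Omega_+)$. If $z\in\Omega_+$, then $\varphi$ is convex near a small closed ball $K$ about $z$. This ball is a trap for $X(z)$ and for all nearby points, and (1.1) holds on it. From (5.2) we conclude:

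- $G$ is open, and it contains every point that has a trap.
- Each $q\in G$ has exactly one preimage $Y(q)$ in $\Omega$, and $Y(q)\in\Omega_+$.
- $Y$ is locally $1$-Lipschitz on $G$.

### Step 2. Boundary points of $G$ produce segments

**Lemma 5.1.** *Let $p\in G$ and $z=Y(p)$, and suppose $\overline B(z,10L)\subset\Omega$. Let $q$ be a point of $G^c$ nearest to $p$, and suppose $R=|q-p|\le L$. Put $n=(q-p)/R$ and $y=\lim_{s\downarrow0}Y(q-sn)$. Then $|y-z|\le R$, and:*

*(i) $X=q$ on the segment $[y,y+Ln]$;*

*(ii) in some neighbourhood of this segment, $f_q(x)=f_q(y)$ only if $x\in y+[0,\infty)n$.*

*Proof.* The map $Y$ is $1$-Lipschitz on $B(p,R)$, so it extends continuously to the closed ball. Hence $y$ exists and $|y-z|\le R$. Put
$$f=f_p-f_p(z),\qquad W=Y(B(p,R))=\{x\in\Omega:|\nabla f(x)|<R\},\qquad c=2RL.$$
Integrating $\nabla f$ along the curve $s\mapsto Y(p+s\xi)$, $0\le s\le1$, gives $f(Y(p+\xi))\le|\xi|^2/2$ for $|\xi|<R$. In other words, $f\le|\nabla f|^2/2$ on $W$. Since $|\nabla f|\ge R$ outside $W$,
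$$|\nabla f|\ge R\sqrt{f/c}\qquad\text{wherever }0\le f\le c. \tag{5.3}$$

*We first construct a compact set $K\ni z$ that is a relatively open subset of $\{f\le c\}$.*

Choose $r\in(0,L)$ such that $f(x)\ge|x-z|^2/2$ on $B(z,r)$. Choose $0<a<\min(c,r^2/2)$, and let $W_0=B(z,r)\cap\{f<a\}$. Then $W_0\Subset B(z,r)$ and $f=a$ on $\partial W_0$.

The point $z$ is the only critical point of $f$. So there is $V\in C_c^\infty(\Omega;\mathbb R^d)$ with $|V|\le1$ and
$$V\cdot\nabla f\le-\tfrac12|\nabla f|\qquad\text{on }\overline B(z,10L)\setminus W_0.$$
Let $\Phi_s$ be the flow of $V$. Let $K$ be the set of points of $\{f\le c\}$ whose forward trajectory reaches $W_0$ while staying in the open ball $B(z,10L)$. This set contains $W_0$ and is relatively open in $\{f\le c\}$.

For $x\in K\setminus W_0$, let $\tau$ be the first time its trajectory meets $\partial W_0$. On $[0,\tau]$ the value of $f$ decreases from $f(x)\le c$ to $a$. By (5.3),
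$$\frac d{ds}\sqrt{f(\Phi_s(x))}\le-\frac R{4\sqrt c},$$
so $\tau\le4c/R=8L$. Conversely, a trajectory that meets $\partial W_0$ at a time $\tau\le8L$ stays in $B(z,9L)$ up to that time, and enters $W_0$ immediately afterwards. Hence
$$K=\overline{W_0}\cup\Big(\{f\le c\}\cap\bigcup_{0\le\tau\le8L}\Phi_{-\tau}(\partial W_0)\Big),$$
which is compact.

The set $\overline W$ is connected, contains $z$, and satisfies $f\le R^2/2<c$. Since $K$ is open and closed in $\{f\le c\}$, we get $\overline W\subset K$.

*We next locate the minimizers of $f_q$ on $K$.*

Let $q'\in B(p,R)$, and let $x$ minimize $f_{q'}$ on $K$. If $x\notin W$, then $|\nabla f(x)|\ge R>|q'-p|$. A small step in the direction $-\nabla f(x)$ then decreases both $f$ and $f_{q'}$ and stays in $K$, which is impossible. So $x$ lies in the open set $W\subset K$, and therefore $x=Y(q')$.

Letting $q'\to q$ shows that $y$ belongs to the set $Z$ of minimizers of $f_q$ on $K$. For $x\in Z$, add the inequalities $f_q(x)\le f_q(Y(q'))$ and $f_{q'}(Y(q'))\le f_{q'}(x)$. This gives
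$$(q'-q)\cdot(x-Y(q'))\le0.$$
Take $q'=q+se$ with $e\cdot n<0$, and let $s\downarrow0$. Then $e\cdot(x-y)\le0$ for all such $e$, so
$$Z\subset y+[0,\infty)n. \tag{5.4}$$

If $x\in Z$ and $|x-y|\le L$, then
$$f(x)=f(y)+(q-p)\cdot(x-y)\le R^2/2+RL<c.$$
Such a point is interior to $K$, and so $X(x)=q$.

Suppose $y+sn\notin Z$ for some $s\in(0,L]$. By (5.4) and the last observation, $K\cap\overline B(y,s)$ would be a trap for $q$. This contradicts $q\notin G$. Thus $[y,y+Ln]\subset Z\cap\operatorname{int}K$, which proves (i). Assertion (ii) follows from (5.4), with $\operatorname{int}K$ as the neighbourhood. ∎

### Step 3. Conclusion

Suppose there is $x_0\in\Omega\setminus\Omega_+$. By Step 1, $X(x_0)\notin G$. Choose $L>0$ with $\overline B(x_0,13L)\subset\Omega$, and choose $z\in A$ with
$$|z-x_0|<L/2,\qquad|X(z)-X(x_0)|<L/2.$$
Apply Lemma 5.1 with $p=X(z)$, obtaining $q,n,y$ and $R<L/2$. Put $m=y+\frac L2n$. Then $X(m)=q$ and $|m-x_0|<3L/2$.

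**Claim.** *There is $\varepsilon>0$ with the following property. If $p'\in G$ satisfies $|p'-q|<\varepsilon$ and $|Y(p')-m|<\varepsilon$, and $q'$ is a point of $G^c$ nearest to $p'$, then $(q'-p')\cdot n>0$.*

Suppose not. Then there are $p_j\in G$ with $p_j\to q$ and $Y(p_j)\to m$, and nearest points $q_j\in G^c$, such that
$$n_j=\frac{q_j-p_j}{|q_j-p_j|}\to n_*,\qquad n_*\cdot n\le0.$$
Here $|q_j-p_j|\le|q-p_j|\to0$. For large $j$, Lemma 5.1(i) applies with the same $L$. It gives $X=q_j$ on a segment $[y_j,y_j+Ln_j]$, where $y_j\to m$.

In the limit, $X=q$ on $[m,m+Ln_*]$. So $f_q=f_q(m)=f_q(y)$ on this segment. Lemma 5.1(ii), used near $m$, forces $n_*=\pm n$, and hence $n_*=-n$. But then the segment contains $y-sn$ for small $s>0$, contradicting Lemma 5.1(ii) near $y$. This proves the Claim.

Fix $0<s_0<\min(\varepsilon/2,R,L/4)$. Take $z_k\in A$ with $z_k\to m$, and put $b_k=X(z_k)$, so that $b_k\to q$. We show that for large $k$,
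$$b_k-sn\in G\qquad\text{for }0\le s\le s_0. \tag{5.5}$$

Let $k$ be so large that $|z_k-m|$ and $|b_k-q|$ are less than $\varepsilon/2$. Put $h(s)=\operatorname{dist}(b_k-sn,G^c)$, so that $h(0)>0$. If (5.5) fails, there is a first $s\in(0,s_0)$ with $h(s)=h(0)/2$. The segment from $b_k$ to $p'=b_k-sn$ lies in $G$, so $|Y(p')-z_k|\le s$. The Claim therefore applies to $p'$. If $q'$ is a point of $G^c$ nearest to $p'$, then for small $\theta>0$
$$h(s-\theta)\le|p'+\theta n-q'|<|p'-q'|=h(s).$$
This contradicts the choice of $s$, and proves (5.5).

By (5.5), $|Y(b_k-s_0n)-z_k|\le s_0$. Since $q-s_0n\in B(p,R)\subset G$, we may let $k\to\infty$ to get
$$|Y(q-s_0n)-m|\le s_0.$$
Since $Y$ is $1$-Lipschitz on $B(p,R)$, we also have $|Y(q-s_0n)-y|\le s_0$. Hence
$$L/2=|m-y|\le2s_0<L/2,$$
a contradiction. So $\Omega_+=\Omega$, and Theorem D is proved. ∎

## References

[AF] E. Acerbi and N. Fusco, *Semicontinuity problems in the calculus of variations*, Arch. Rational Mech. Anal. 86 (1984), 125–145.

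[Al] G. Alberti, *Rank one property for derivatives of functions with bounded variation*, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), 239–274.

[Am] L. Ambrosio, *Transport equation and Cauchy problem for BV vector fields*, Invent. Math. 158 (2004), 227–260.

[AFP] L. Ambrosio, N. Fusco and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[APR] L. Ambrosio, A. C. Ponce and R. Rodiac, *Critical weak-$L^p$ differentiability of singular integrals*, Rev. Mat. Iberoam. 36 (2020); arXiv:1810.03924.

[BR] T. Bergkvist and H. Rullgård, *On polynomial eigenfunctions for a class of differential operators*, Math. Res. Lett. 9 (2002), 153–171.

[BT] S. Bianchini and L. Talamini, *Measure preserving maps with bounded total variation*, arXiv:2603.18819 (2026).

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[H] P. Hajłasz, *On approximate differentiability of functions with bounded deformation*, Manuscripta Math. 91 (1996), 61–72.

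[LP] J.-G. Liu and R. L. Pego, *Rigidly breaking potential flows and a countable Alexandrov theorem for polytopes*, Pure Appl. Anal. 7 (2025), 927–956; arXiv:2411.05606.

Statement numbers in [APR] and [LP] refer to the arXiv versions.
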